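\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bpartial}{\boldsymbol{\partial}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sch}{sc}

\title{Stable multivariate Eulerian polynomials of type $D$ and affine type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visontai and Williams refined the Eulerian polynomial of type $B$ to a stable multivariate polynomial and left open the case of type $D$. We define descent top and ascent top sets for even-signed permutations and prove that their joint distribution with the number of sign changes has a real stable generating polynomial. From it we obtain Hurwitz stable multiaffine refinements of the Eulerian polynomial of type $D$ and of the affine Eulerian polynomial of type $B$. The proof rests on a re-ranking of the letters, which reduces the problem to an inequality of Laguerre type.

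We also settle the three conjectures of Visontai and Williams on their own candidate refinements. Both positivity conjectures are true, and the stability conjecture in affine type $B$ is false in every rank $n\ge5$. Affine type $D$ remains open, and we show why our method does not reach it.
\end{abstract}

\maketitle

\section{Introduction}

The Eulerian polynomial $W(t)$ of a finite Coxeter group $W$ counts its elements by descents. Brenti~\cite{Bre94} conjectured that it has only real roots, and Dilks, Petersen, and Stembridge~\cite{DPS09} conjectured the same for the affine Eulerian polynomial $\widetilde W(t)$ of a Weyl group. Both conjectures are now theorems. Savage and Visontai~\cite{SV15} treated $D_n(t)$ and $\widetilde B_n(t)$, and Yang and Zhang~\cite{YZ14} treated the last case, $\widetilde D_n(t)$. Other proofs for type $D$ appear in~\cite{Hya16,YZ15}.

In types $A$ and $B$, and in affine types $A$ and $C$, more is known. If each descent and ascent is marked by a variable indexed by its \emph{top}, the larger of its two letters in absolute value, then the generating polynomial is stable. This is due to Br\"and\'en in type $A$ and to Visontai and Williams~\cite{VW13} in the other cases. The same rule fails for $D_3$. Visontai and Williams asked for a stable refinement in type $D$, and they conjectured that a certain polynomial is one in affine type $B$. The proofs of real-rootedness cited above concern polynomials in one variable, and we know of no earlier solution to either problem. Any real-rooted polynomial has a stable lift by polarization, so the point is to find variables that record a combinatorial statistic.

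We give such refinements. Two changes are made to the rule of~\cite{VW13}. Only adjacent entries of the same sign receive a top, the other adjacent pairs being counted by the number $\sch(\sigma)$ of sign changes. Moreover, a top is recorded by its \emph{rank} in an order that depends on $\sigma$. The resulting sets $\DT(\sigma)$ and $\AT(\sigma)$ are defined in Section~\ref{sec:typeD}.

\begin{thm}\label{thm:intro}
Let $n\ge2$.
\begin{enumerate}
\item The polynomial $\sum_{\sigma\in D_n}\bx^{\DT(\sigma)}\by^{\AT(\sigma)}z^{\sch(\sigma)}$ is real stable.
\item These statistics give polynomials $\mathsf D_n(\bx,\by;r)$ and $\widetilde{\mathsf B}_n(\bx,\by;r)$ with nonnegative integer coefficients, multiaffine in $(\bx,\by)$, that become $D_n(t)$ and $\widetilde B_n(t)$ when $x_k=r=t$ and $y_k=1$. In the variables $(\bx,\by)$ they are Hurwitz stable for every $r>0$ and real stable for every $r<0$.
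\end{enumerate}
\end{thm}

Both parts belong to a family with a parameter $q\ge0$ that interpolates between types $D$ and $B$. One consequence is that $D_n(t)$ and $\widetilde B_n(t)$ remain real-rooted when the tops are given arbitrary positive weights. Separately, we decide the three conjectures on multivariate polynomials made in Section~5 of~\cite{VW13}.

The closest earlier work is that of Yang and Zhang~\cite{YZ15}. They proved that $(1+t)A_{n-1}(t)+ktA_{n-2}(t)$ has no roots in the open right half-plane for $k\ge-n$, and applied the Hermite--Biehler theorem; Ma~\cite{Ma26} has since found the exact range of $k$. Their result is a one-variable specialization of our Theorem~\ref{thm:main}, and our passage to even and odd parts follows their idea. The case $q=1$ of Theorem~\ref{thm:main} follows from the stability theorem of Zhang and Zhang~\cite{ZZ18} for segmented permutations, once Proposition~\ref{prop:closed} is known. The new range is $0\le q<1$, where a term is subtracted, and type $D$ is its endpoint.

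Section~\ref{sec:prelim} fixes notation and proves the inequality that we need. Section~\ref{sec:W} treats type $D$, and Section~\ref{sec:affine} treats affine type $B$. The conjectures of~\cite{VW13} are settled in Section~\ref{sec:conj}. In Section~\ref{sec:concl} we show that the re-ranking cannot be omitted and describe the obstruction in affine type $D$.

\section{Preliminaries}
\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$, $\bx=(x_1,\dots,x_n)$ and $\by=(y_1,\dots,y_n)$. For $T\subseteq[n]$ we write $\bx^T=\prod_{k\in T}x_k$, and we abbreviate
\[
u_k=x_k+y_k,\qquad p_k=x_ky_k,\qquad \bpartial=\sum_k\Bigl(\frac{\partial}{\partial x_k}+\frac{\partial}{\partial y_k}\Bigr).
\]
The tuple $\bx+z$ has entries $x_k+z$. The polynomial $f^\up$ is obtained from $f$ by replacing every $x_k,y_k$ with $x_{k+1},y_{k+1}$. The symbol $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise, and $0^0=1$.

\subsection{Eulerian Polynomials of Signed Permutations}

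The group $B_n$ consists of the signed permutations $\sigma=(\sigma_1,\dots,\sigma_n)$, and $D_n$ of those with an even number of negative entries. We assume $n\ge2$. Put
\[
\des_B(\sigma)=\chi(\sigma_1<0)+d(\sigma),\qquad \des_D(\sigma)=\chi(\sigma_1+\sigma_2<0)+d(\sigma),
\]
where $d(\sigma)$ is the number of $i\in[n-1]$ with $\sigma_i>\sigma_{i+1}$. By~\cite{Bre94} and Section~5 of~\cite{DPS09},
\begin{align*}
B_n(t)&=\sum_{\sigma\in B_n}t^{\des_B(\sigma)}, &
\widetilde C_n(t)&=\sum_{\sigma\in B_n}t^{\des_B(\sigma)+\chi(\sigma_n>0)},\\
D_n(t)&=\sum_{\sigma\in D_n}t^{\des_D(\sigma)}, &
\widetilde B_n(t)&=\sum_{\sigma\in B_n}t^{\des_B(\sigma)+\chi(\sigma_{n-1}+\sigma_n>0)}.
\end{align*}

Following Santocanale~\cite{San21}, we call $\sigma$ \emph{smooth} if $\sigma_1\sigma_2>0$. Exactly one of $\sigma$ and $(-\sigma_1,\sigma_2,\dots,\sigma_n)$ is smooth, and we denote it by $\sigma^+$. The map $\sigma\mapsto\sigma^+$ is a bijection from $D_n$ to the smooth signed permutations. The first identity below is Corollary~6.4 of~\cite{San21}.

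\begin{lem}\label{lem:smooth}
We have $\des_D(\sigma)=\des_B(\sigma^+)$, and
\[
D_n(t)=\sum_{\sigma\text{ smooth}}t^{\des_B(\sigma)},\qquad
\widetilde B_n(t)=2\sum_{\sigma\text{ smooth}}t^{\des_B(\sigma)+\chi(\sigma_n>0)}.
\]
\end{lem}

\begin{proof}
Negating $\sigma_1$ exchanges the conditions $\sigma_1>\sigma_2$ and $\sigma_1+\sigma_2<0$, so it preserves $\des_D$. On smooth elements $\des_D=\des_B$. This proves the claims on type $D$. The involution $\sigma\mapsto(-\sigma_n,\dots,-\sigma_1)$ turns the exponent in the definition of $\widetilde B_n(t)$ into $\des_D(\sigma)+\chi(\sigma_n>0)$, which is also unchanged when $\sigma_1$ is negated.
\end{proof}

\subsection{Stable Polynomials}

Let $\mathcal H_+$ and $\mathcal H_-$ be the open upper and lower half-planes. A real polynomial is \emph{(real) stable} if it is zero or has no zeros with all variables in $\mathcal H_+$. It is \emph{Hurwitz stable} if it has no zeros with all variables in the open right half-plane. A nonzero homogeneous stable polynomial has no zeros with all variables in one open half-plane bounded by a line through the origin, since such a point can be rotated into $\mathcal H_+$.

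\begin{lem}[see Section~2 of~\cite{Wag11}]\label{lem:closure}
Stability is preserved by setting two variables equal, by setting a variable equal to a real number, by multiplying a variable by a positive number, and by coefficientwise limits of bounded degree.
\end{lem}

Our main tool is a form of Laguerre's theorem on polar derivatives (see~\cite{RS02}). For variables $v_1,\dots,v_N$, let
\[
\K=\sum_{i=1}^N\Bigl(v_i-v_i^2\frac{\partial}{\partial v_i}\Bigr).
\]
This operator multiplies a multiaffine monomial by the sum of the variables absent from it.

\begin{lem}\label{lem:laguerre}
Let $f\in\mathbb R[v_1,\dots,v_N]$ be nonzero, stable, multiaffine and homogeneous of degree $d<N$, with nonnegative coefficients. If $c\ge0$ and $\Im v_i>c$ for all $i$, then
\[
\Im\frac{(\K f)(\mathbf v)}{f(\mathbf v)}>(N-d)\,c.
\]
\end{lem}

\begin{proof}
The polynomial $g(\xi)=\xi_1\cdots\xi_N\,f(1/\xi_1,\dots,1/\xi_N)$ is homogeneous of degree $N-d$. It has no zeros in $\mathcal H_-^N$, hence none in $H^N$ for any open half-plane $H$ bounded by a line through the origin. Put $\xi_i=1/v_i$. Since $g(1,\dots,1)>0$, we can write
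\[
g(\xi_1-t,\dots,\xi_N-t)=g(1,\dots,1)\prod_{j=1}^{N-d}(\theta_j-t).
\]
Each $\theta_j$ lies in the convex hull of the $\xi_i$, for otherwise all $\xi_i-\theta_j$ would lie in one such half-plane. The set $\{1/v:\Im v>c\}$ is a disc or a half-plane, so it is convex and contains every $\theta_j$. Thus $\Im(1/\theta_j)>c$. Logarithmic differentiation at $t=0$ gives
\[
\sum_{j=1}^{N-d}\frac1{\theta_j}=\sum_{i=1}^N\frac1g\frac{\partial g}{\partial\xi_i}
=\sum_{i=1}^N\Bigl(v_i-\frac{v_i^2}{f}\frac{\partial f}{\partial v_i}\Bigr)=\frac{\K f}{f}. \qedhere
\]
\end{proof}

We write $\K_j$ for the operator $\K$ in the variables $x_j,\dots,x_n,y_j,\dots,y_n$.

\section{Stable $W$-Eulerian Polynomials}
\label{sec:W}

We first establish two identities in type $A$. Type $D$ will follow from them and Lemma~\ref{lem:laguerre}.

\subsection{Type $A$ and Segmented Permutations}

Give an adjacent pair of letters $ab$ the weight $x_a$ if $a>b$ and $y_b$ if $a<b$. The multivariate Eulerian polynomial $A_{n-1}(\bx,\by)$ is the sum, over all permutations of $[n]$, of the product of these weights. It is multiaffine and homogeneous of degree $n-1$, and it does not involve $x_1$ or $y_1$.

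A \emph{segmented permutation} of $[n]$ (see~\cite{Nun18,ZZ18}) is a permutation cut by bars into nonempty blocks, $\omega=w_1|w_2|\cdots|w_k$.

\begin{defn}\label{def:rank}
For a letter $a$ of $\omega$, let $\ell(a)$ be the largest letter other than $a$ in the block of $a$ or in a block to its left, with $\ell(a)=0$ if there is none. Call $a$ a \emph{leader} if $a>\ell(a)$. Put
\[
\lambda(a)=\begin{cases}\ell(a)+\frac12&\text{if $a$ is a leader,}\\ a&\text{otherwise.}\end{cases}
\]
The \emph{rank} $\rk(a)\in[n]$ is the position of $a$ when the letters are listed by increasing $\lambda$.
\end{defn}

Each block has at most one leader. If $a$ and $b$ are leaders and $b$ lies in a later block, then $\lambda(a)<a\le\ell(b)<\lambda(b)$. So $\lambda$ is injective and $\rk$ is well defined. Within a block, ranks are ordered in the same way as letters.

\begin{defn}
The weight $\wt(\omega)$ of $\omega=w_1|\cdots|w_k$ is $z^{k-1}$ times the product, over all adjacent pairs $ab$ within blocks, of $x_{\rk(a)}$ if $a>b$ and $y_{\rk(b)}$ if $a<b$. Let $E_n$ be the sum of all these weights, and let $S_n$ be the sum over those $\omega$ whose first block is a single letter.
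\end{defn}

For example, $\omega=52|713|46$ has the leaders $5$ and $7$, with $\lambda(5)=\frac52$ and $\lambda(7)=\frac{11}2$. In order of rank the letters are $1,2,5,3,4,7,6$, and $\wt(\omega)=x_3\cdot x_6y_4\cdot y_7\cdot z^2$.

We build $\omega$ by inserting its \emph{smallest} letter. For a segmented permutation $\omega'$ of $\{2,\dots,n\}$, define $\lambda'$, $\rk'$ and $\wt(\omega')$ by the same rules, with ranks running from $2$ to $n$. These weights sum to $E_{n-1}^\up$.

\begin{lem}\label{lem:insert}
Let $\omega'$ be a segmented permutation of $\{2,\dots,n\}$.
\begin{enumerate}
\item Inserting $1$ as a new block multiplies the weight by $z$.
\item The ways of inserting $1$ into an existing block correspond bijectively to the variables among $x_2,\dots,x_n,y_2,\dots,y_n$ that are absent from $\wt(\omega')$. Each insertion multiplies the weight by its variable.
\item If the first block of $\omega'$ is a single letter, then the two insertions into it correspond to $x_2$ and $y_2$.
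\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ be the result of an insertion. We claim that $\rk(a)=\rk'(a)$ whenever $a$ is the larger letter of an adjacent pair within a block of $\omega$.

We have $\lambda(1)\le1$. For $b\ge2$ we have $\lambda(b)=\lambda'(b)\ge2$, unless $b$ alone forms the first block of $\omega'$. If there is no such letter, then $\rk=\rk'$ on $\{2,\dots,n\}$. If $b$ is such a letter, then $\rk'(b)=2$ and $\lambda(b)\le\frac32$. Hence $\{\rk(1),\rk(b)\}=\{1,2\}$, and $\rk=\rk'$ on all other letters. The letter $b$ is the larger letter of a pair only if $1$ was inserted into its block, and then $\rk(b)=2$. This proves the claim, so $\wt(\omega)$ may be computed with $\rk'$.

Part (1) follows. The variable $x_{\rk'(a)}$ is absent exactly when $a$ ends its block or is followed by a larger letter. In that case, inserting $1$ just after $a$ multiplies the weight by $x_{\rk'(a)}$. Likewise, $y_{\rk'(a)}$ is absent exactly when $a$ begins its block or is preceded by a larger letter, and inserting $1$ just before $a$ then multiplies the weight by $y_{\rk'(a)}$. Every position in every block occurs once in these two lists. This proves (2), and (3) follows from $\rk'(b)=2$.
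\end{proof}

The next proposition explains the choice of ranks. They do not change the total weight, but they make the contribution of a singleton first block a multiple of one type $A$ polynomial.

\begin{prop}\label{prop:closed}
For $n\ge2$,
\begin{equation}\label{eq:closed}
E_n=A_{n-1}(\bx+z,\by+z),\qquad S_n=nz\,E_{n-1}^\up,\qquad A_{n-1}=\K_2A_{n-2}^\up.
\end{equation}
\end{prop}

\begin{proof}
If $\omega'$ has $k$ blocks, then its weight has degree $k-1$ in $z$, and there are $k+1$ places for a new block. Lemma~\ref{lem:insert} therefore gives
\begin{equation}\label{eq:Erec}
E_n=\Bigl(\K_2+z^2\frac{\partial}{\partial z}+2z\Bigr)E_{n-1}^\up,\qquad E_1=1.
\end{equation}
Parts (1) and (2) of the lemma also hold, by the last paragraph of its proof, if every rank is replaced by the letter itself. So the polynomial defined in that way also satisfies \eqref{eq:Erec}, and it equals $E_n$. It also equals $A_{n-1}(\bx+z,\by+z)$, because each adjacent pair of a permutation either keeps its weight or is cut by a bar. This is the first identity. Setting $z=0$ in \eqref{eq:Erec} gives the third.

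The first block of $\omega$ is a single letter in two cases. Either $1$ was inserted as a new first block, or $\omega'$ begins with a singleton block and $1$ was inserted neither into that block nor before it. By Lemma~\ref{lem:insert},
\[
S_n=zE_{n-1}^\up+\Bigl(\K_3+z^2\frac{\partial}{\partial z}+z\Bigr)S_{n-1}^\up\qquad(n\ge3).
\]
We have $S_2=2z$. If $S_{n-1}=(n-1)zE_{n-2}^\up$, then the second term equals
\[
(n-1)z\Bigl(\K_3+z^2\frac{\partial}{\partial z}+2z\Bigr)E_{n-2}^{\up\up}=(n-1)zE_{n-1}^\up
\]
by \eqref{eq:Erec}. The second identity follows by induction.
\end{proof}

The third identity and Lemma~\ref{lem:laguerre} with $c=0$ show inductively that $A_{n-1}(\bx,\by)$ is stable. This is Br\"and\'en's theorem (see Section~3.1 of~\cite{VW13}).

\subsection{Eulerian Polynomials of Type $D$}
\label{sec:typeD}

Cut $\sigma\in B_n$ into maximal runs of entries of constant sign. Reverse each negative run and take absolute values. The result is a segmented permutation $\omega(\sigma)$, which determines $\sigma$ once the sign of $\sigma_1$ is given. We take ranks in $\omega(\sigma)$; they depend only on the sets of absolute values in the runs.

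\begin{defn}
For $\sigma\in B_n$, let $\sch(\sigma)$ be the number of $i\in[n-1]$ with $\sigma_i\sigma_{i+1}<0$, and let
\begin{align*}
\DT(\sigma)&=\{\rk(\max(|\sigma_i|,|\sigma_{i+1}|)) : i\in[n-1],\ \sigma_i\sigma_{i+1}>0,\ \sigma_i>\sigma_{i+1}\},\\
\AT(\sigma)&=\{\rk(\max(|\sigma_i|,|\sigma_{i+1}|)) : i\in[n-1],\ \sigma_i\sigma_{i+1}>0,\ \sigma_i<\sigma_{i+1}\}.
\end{align*}
In a sum over $D_n$, these three statistics are evaluated on $\sigma^+$.
\end{defn}

For example, $\sigma=(5,2,-3,-1,-7,4,6)$ has $\omega(\sigma)=52|713|46$, so $\DT(\sigma)=\{3,6\}$, $\AT(\sigma)=\{4,7\}$ and $\sch(\sigma)=2$.

A descent $-a>-b$ in a negative run becomes the descent $b>a$ in $\omega(\sigma)$, and similarly for ascents. Hence
\begin{equation}\label{eq:wt}
\bx^{\DT(\sigma)}\by^{\AT(\sigma)}z^{\sch(\sigma)}=\wt(\omega(\sigma)).
\end{equation}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $q\in\mathbb R$. The polynomial
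\[
F_n(\bx,\by,z;q)=\sum_{\sigma\in B_n}q^{\chi(\sigma_1\sigma_2<0)}\,\bx^{\DT(\sigma)}\by^{\AT(\sigma)}z^{\sch(\sigma)}
\]
is stable if and only if $q\ge0$.
\end{thm}

\begin{proof}
We have $\sigma_1\sigma_2<0$ exactly when the first block of $\omega(\sigma)$ is a single letter. By \eqref{eq:wt} and Proposition~\ref{prop:closed},
\begin{equation}\label{eq:F}
\tfrac12F_n=E_n-(1-q)S_n=\bigl(\K_2A_{n-2}^\up-(1-q)nz\,A_{n-2}^\up\bigr)(\bx+z,\by+z),
\end{equation}
where $\K_2$ is applied before the shift by $z$.

Let $q\ge0$ and let all variables lie in $\mathcal H_+$. Apply Lemma~\ref{lem:laguerre} to $f=A_{n-2}^\up$, viewed as a polynomial in $x_2,\dots,x_n,y_2,\dots,y_n$. Here $N-d=2(n-1)-(n-2)=n$. Every coordinate of $(\bx+z,\by+z)$ has imaginary part greater than $c=\Im z$. At this point $f\ne0$, and
\[
\Im\frac{F_n}{2f}>n\,\Im z-(1-q)n\,\Im z=qn\,\Im z\ge0.
\]
Thus $F_n\neq0$.

If all $x_k$ and $y_k$ equal $x$, then \eqref{eq:F} gives $F_n=2\,n!\,(x+z)^{n-2}(x+qz)$. For $q<0$ this nonzero polynomial vanishes at $z=i$, $x=-qi$.
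\end{proof}

The case $q=0$ is Theorem~\ref{thm:intro}(1).

\begin{cor}
The polynomial $\sum_{\sigma\in D_n}\bx^{\DT(\sigma)}\by^{\AT(\sigma)}z^{\sch(\sigma)}$ is stable.
\end{cor}

If $\Re t>0$, then $t^2$, $1$ and $t$ lie in one open half-plane bounded by a line through the origin. Putting $x_k=t^2$, $y_k=1$ and $z=t$ in \eqref{eq:F} therefore recovers the result of~\cite{YZ15} quoted in the introduction.

We now pass to the descent number. Put $\sigma_0=0$. The indices $i\in\{0,\dots,n-1\}$ with $\sigma_i\sigma_{i+1}\le0$ are the positions that have no top yet. There are $\sch(\sigma)+1$ of them, and they are alternately ascents and descents. Group them into $\lceil\sch(\sigma)/2\rceil$ pairs, each made of an ascent and a descent, and give each pair the weight $r$. If $\sigma_1\sigma_n>0$, one position is left over. It is a descent if $\sigma_1<0$ and an ascent otherwise, and we give it the top $1$, which is not used elsewhere. So let
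\[
m(\sigma)=\bx^{\DT(\sigma)}\by^{\AT(\sigma)}\,r^{\lceil\sch(\sigma)/2\rceil}\cdot
\begin{cases}x_1&\text{if }\sigma_1<0,\ \sigma_n<0,\\ y_1&\text{if }\sigma_1>0,\ \sigma_n>0,\\ 1&\text{otherwise,}\end{cases}
\]
and define
\[
P_n(\bx,\by;r,q)=\sum_{\sigma\in B_n}q^{\chi(\sigma_1\sigma_2<0)}m(\sigma),\qquad
\mathsf D_n(\bx,\by;r)=P_n(\bx,\by;r,0)=\sum_{\sigma\in D_n}m(\sigma^+).
\]
When $x_k=r=t$ and $y_k=1$, the monomial $m(\sigma)$ becomes $t^{\des_B(\sigma)}$. By Lemma~\ref{lem:smooth}, $P_n$ then becomes $D_n(t)$ for $q=0$ and $B_n(t)$ for $q=1$.

\begin{thm}\label{thm:hurwitz}
Let $n\ge2$ and $q\ge0$. In the variables $(\bx,\by)$, the polynomial $P_n$ is Hurwitz stable for $r>0$ and real stable for $r<0$. In particular, this holds for $\mathsf D_n$.
\end{thm}

\begin{proof}
Write $F(z)$ for $F_n(\bx,\by,z;q)$, and let $r=z^2$. Consider the two signed permutations with a given $\omega(\sigma)=\omega$. Their monomials $m(\sigma)$ sum to $u_1\wt(\omega)$ if $\omega$ has an even number of bars, and to $2z\wt(\omega)$ otherwise. Hence
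\begin{equation}\label{eq:P}
4P_n=(u_1+2z)F(z)+(u_1-2z)F(-z).
\end{equation}
Fix $x_k,y_k$ with positive real parts. Since $F_n$ is nonzero, homogeneous and stable, every root $\theta$ of $F$ has $\Re\theta\le0$. For $z>0$ this gives $|-z-\theta|\le|z-\theta|$, so $|F(-z)|\le|F(z)|$ and $F(z)\neq0$. Also $|u_1-2z|<|u_1+2z|$. Therefore
\begin{equation}\label{eq:dominate}
|(u_1-2z)F(-z)|<|(u_1+2z)F(z)|,
\end{equation}
and $P_n\ne0$. For $r<0$, use the homogeneity
\begin{equation}\label{eq:homog}
P_n(\zeta\bx,\zeta\by;\zeta^2r,q)=\zeta^nP_n(\bx,\by;r,q)
\end{equation}
with $\zeta=i$.
\end{proof}

\begin{cor}\label{cor:weighted}
For all positive $a_1,\dots,a_n,b_1,\dots,b_n$, the weighted Eulerian polynomial
\[
\sum_{\sigma\in D_n}m(\sigma^+)\big|_{\bx=\mathbf a,\,\by=\mathbf b,\,r=1}\;t^{\des_D(\sigma)}=\mathsf D_n(t\mathbf a,\mathbf b;t)
\]
has only real roots.
\end{cor}

\begin{proof}
If $t\notin(-\infty,0]$, write $t=\zeta^2$ with $\Re\zeta>0$. By \eqref{eq:homog} the value is $\zeta^n\,\mathsf D_n(\zeta\mathbf a,\zeta^{-1}\mathbf b;1)$, which is nonzero.
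\end{proof}

With all weights equal to $1$, this is the theorem of Savage and Visontai~\cite{SV15} on $D_n(t)$.

\section{Stable $\widetilde W$-Eulerian Polynomials}
\label{sec:affine}

The same polynomial $F_n$ governs affine type $B$. Put $\sigma_0=\sigma_{n+1}=0$, so that the term $\chi(\sigma_n>0)$ in Lemma~\ref{lem:smooth} is a descent at position $n$. Now $\sch(\sigma)+2$ positions have no top, and they are again alternately ascents and descents. One is left unpaired exactly when $\sigma_1\sigma_n<0$. Accordingly, let
\[
\widetilde m(\sigma)=\bx^{\DT(\sigma)}\by^{\AT(\sigma)}\,r^{\lfloor\sch(\sigma)/2\rfloor+1}\cdot
\begin{cases}x_1&\text{if }\sigma_1<0<\sigma_n,\\ y_1&\text{if }\sigma_1>0>\sigma_n,\\ 1&\text{otherwise,}\end{cases}
\]
and define
\[
\widetilde P_n(\bx,\by;r,q)=\sum_{\sigma\in B_n}q^{\chi(\sigma_1\sigma_2<0)}\widetilde m(\sigma),\qquad
\widetilde{\mathsf B}_n(\bx,\by;r)=2\widetilde P_n(\bx,\by;r,0).
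\]
When $x_k=r=t$ and $y_k=1$, the monomial $\widetilde m(\sigma)$ becomes $t^{\des_B(\sigma)+\chi(\sigma_n>0)}$. Thus $\widetilde{\mathsf B}_n$ refines $\widetilde B_n(t)$, and $\widetilde P_n$ at $q=1$ refines $\widetilde C_n(t)$.

\begin{thm}\label{thm:affine}
Let $n\ge2$ and $q\ge0$. In the variables $(\bx,\by)$, the polynomial $\widetilde P_n$ is Hurwitz stable for $r>0$ and real stable for $r<0$. In particular, this holds for $\widetilde{\mathsf B}_n$.
\end{thm}

\begin{proof}
Let $r=z^2$. The two signed permutations with $\omega(\sigma)=\omega$ contribute $2z^2\wt(\omega)$ if $\omega$ has an even number of bars, and $zu_1\wt(\omega)$ otherwise. Hence
\[
4\widetilde P_n=z\bigl((u_1+2z)F(z)-(u_1-2z)F(-z)\bigr).
\]
For $z>0$ and $x_k,y_k$ in the right half-plane, this is nonzero by \eqref{eq:dominate}. The case $r<0$ follows from \eqref{eq:homog}, which holds for $\widetilde P_n$ with $\zeta^{n+1}$ in place of $\zeta^n$.
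\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. The argument for Corollary~\ref{cor:weighted} also gives the following.

\begin{cor}
For all positive $\mathbf a$ and $\mathbf b$, the polynomial $\widetilde{\mathsf B}_n(t\mathbf a,\mathbf b;t)$ has only real roots.
\end{cor}

\section{The Conjectures of Visontai and Williams}
\label{sec:conj}

Let $M_0(a)=1$ and $M_k(a)=(au_k+p_k\bpartial)M_{k-1}(a)$. The recurrences in~\cite{VW13} state that the stable polynomials of that paper are
\[
A_n(\bx,\by)=M_n(1)^\up,\qquad B_n(\bx,\by;1)=2^nM_n(\tfrac12),\qquad \widetilde C_n(\bx,\by)=2^np_nM_{n-1}(1).
\]
Visontai and Williams substituted them into identities from~\cite{Ste94} and~\cite{DPS09} to define
\begin{align}
D_n^{\mathrm{VW}}&=B_n(\bx,\by;1)-n2^{n-1}p_nA_{n-2}(\bx,\by)
=2^n\bigl(M_n(\tfrac12)-\tfrac n2\,p_nM_{n-2}(1)^\up\bigr),\label{eq:DVW}\\
\widetilde B_n^{\mathrm{VW}}&=2\widetilde C_n(\bx,\by)-2np_nB_{n-1}(\bx,\by;1)
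=2^np_n\bigl(2M_{n-1}(1)-nM_{n-1}(\tfrac12)\bigr).\label{eq:BVW}
\end{align}
They conjectured that, for $n\ge2$, both polynomials have nonnegative coefficients and the second is stable.

We use an expansion over Motzkin paths, which goes back to Fran\c con and Viennot~\cite{FV79} and appears for $a=1$ and $a=\frac12$ in Section~6 of~\cite{VW13}. For a Motzkin path $\gamma$, let $\mu_\gamma$ be the product of $u_k$ over the level steps $k$ and of $p_k$ over the down steps $k$.

\begin{lem}\label{lem:motzkin}
We have $M_m(a)=\sum_\gamma c_\gamma(a)\mu_\gamma$, summed over the Motzkin paths with $m$ steps, where
\[
c_\gamma(a)=\prod_{\text{level steps}}(h+a)\prod_{\text{up steps}}(h+1)(h+2a)
\]
and $h$ is the height at which a step starts.
\end{lem}

\begin{proof}
Add $w$ to every variable. The $k$th step of the recurrence becomes the operator $(w^2+u_kw+p_k)\frac{d}{dw}+a(2w+u_k)$, which sends $w^h$ to
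\[
(h+2a)w^{h+1}+(h+a)u_kw^h+hp_kw^{h-1}.
\]
Take the constant term in $w$, and match each up step from height $h$ with a down step from height $h+1$.
\end{proof}

\subsection{Positivity}

\begin{thm}
For all $n\ge2$, the polynomials $D_n^{\mathrm{VW}}$ and $\widetilde B_n^{\mathrm{VW}}$ have nonnegative coefficients.
\end{thm}

\begin{proof}
For a Motzkin path $\gamma$ with $m$ steps, put
\[
R(\gamma)=\prod_{\text{level steps}}\Bigl(1+\frac1{2h+2}\Bigr)\prod_{\text{up steps}}\Bigl(1+\frac1{h+1}\Bigr).
\]
Let $H$ be the maximum height of $\gamma$. Choose one up step from each of the heights $0,\dots,H-1$; together they contribute $H+1$. If there are $e$ other up steps and $l$ level steps, then $l+2e=m-2H$. These steps contribute at least $1+2/(2H+2)$ and $1+1/(2H+2)$ each, respectively. Hence
\[
R(\gamma)\ge(H+1)\Bigl(1+\frac{m-2H}{2H+2}\Bigr)=\frac{m+2}2.
\]

Let $\gamma$ have $n-2$ steps, and let $\hat\gamma$ be $\gamma$ preceded by an up step and followed by a down step. Then $p_n\mu_\gamma^\up=\mu_{\hat\gamma}$ and $c_{\hat\gamma}(\frac12)/c_\gamma(1)=R(\gamma)\ge n/2$. This proves the claim for \eqref{eq:DVW}.

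Let $\gamma$ have $n-1$ steps. The ratio $c_\gamma(1)/c_\gamma(\frac12)$ is the product defining $R(\gamma)$ with $2h+1$ in place of $2h+2$, so it is at least $(n+1)/2$. This proves the claim for \eqref{eq:BVW}.
\end{proof}

\subsection{Stability}

The stability of $\widetilde B_n^{\mathrm{VW}}$ was checked in~\cite{VW13} for $n\le4$. It holds in no other case.

\begin{thm}
For every $n\ge5$, the polynomial $\widetilde B_n^{\mathrm{VW}}$ is not stable.
\end{thm}

\begin{proof}
Suppose that it is stable. Then so is its factor $2M_{n-1}(1)-nM_{n-1}(\frac12)$. Setting $x_k=0$ and $y_k=1$ for $5\le k\le n-1$ turns $M_{n-1}(a)$ into $a^{n-5}M_4(a)$. So $M_4(1)-\kappa M_4(\frac12)$ is stable, where $\kappa=n2^{4-n}\in(0,\frac52]$.

Multiply $x_3,y_3,x_4,y_4$ by $\varepsilon>0$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. The degree of $\mu_\gamma$ in these four variables is $2$ plus the height of $\gamma$ after two steps. Therefore $M_4(a)$ tends to $M_2(a)M_2(a)^{\up\up}$, where $M_2(a)=a^2u_1u_2+2ap_2$. By Lemma~\ref{lem:closure}, the nonzero polynomial
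\begin{equation}\label{eq:face}
p_2p_4\Bigl((s+2)(s'+2)-\frac\kappa{16}(s+4)(s'+4)\Bigr),\qquad s=\frac{u_1u_2}{p_2},\quad s'=\frac{u_3u_4}{p_4},
\end{equation}
is stable.

If $x_1=y_1$ and $x_2=y_2$, then $s=4x_1/x_2$. So $s$ takes every nonreal value with the variables in $\mathcal H_+$, and independently so does $s'$. Choose $s$ with $(s+2)/(s+4)=i\sqrt\kappa/4$, which is nonreal, and choose $s'=\bar s$. Then \eqref{eq:face} vanishes, a contradiction.
\end{proof}

\section{Conclusion and Further Remarks}
\label{sec:concl}

Type $D$ and affine type $B$ now have stable refinements by descent tops and ascent tops. Two limitations remain. Our tops are recorded by their ranks, and we have no result in affine type $D$. The following propositions show that Theorem~\ref{thm:main} fails under the most direct attempt to remove either one. We write $A_n(x,y)$ for $A_n(\bx,\by)$ with all $x_k=x$ and all $y_k=y$.

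\begin{prop}
If ranks are replaced by the letters themselves, then $F_{11}(\bx,\by,z;0)$ is not stable.
\end{prop}

\begin{proof}
Set $x_k=1+\delta$ and $y_k=-1+\delta$ for $k\le10$, and $x_{11}=y_{11}=X-z$. Let
\[
f(z)=A_9(1+\delta+z,-1+\delta+z),\qquad g(z)=10A_8(1+\delta+z,-1+\delta+z).
\]
By the recurrence for $M_k(1)$, all segmented permutations together have weight $X^2f'+2Xf$, and those with a singleton first block have weight $z(f+X^2g'+2Xg)$. Half of the polynomial is therefore
\[
X^2(f'-zg')+2X(f-zg)-zf.
\]
Stability would force $\Delta=(f-zg)^2+zf(f'-zg')\ge0$ for all real $\delta$ and $z$.

At $\delta=z=0$ the tangent numbers give $f=0$, $f'=-A_{10}(1,-1)=\alpha$ and $g=\beta$, where $\alpha=353792$ and $\beta=79360$. Choose $\delta=z(\beta/\alpha-\frac32)$, so that $f=(\beta-\alpha/2)z+O(z^2)$. Then $\Delta=\alpha(\beta-\alpha/4)z^2+O(z^3)$, which is negative for small $z\ne0$.
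\end{proof}

In affine type $D$, the role of the smooth elements is played by the signed permutations with $\sigma_1\sigma_2>0$ and $\sigma_{n-1}\sigma_n>0$.

\begin{prop}
For $n=5$, give each such signed permutation a factor $z$ for every sign change, an $x$-variable for every descent within a run, and a $y$-variable for every ascent within a run. However these variables are indexed, the sum is not stable.
\end{prop}

\begin{proof}
Set all $x_k=x$ and all $y_k=y$, and put $u=x+y$ and $p=xy$. The possible sequences of run lengths are $(2,1,2)$, $(2,3)$, $(3,2)$ and $(5)$, so half of the sum is
\[
30u^2z^2+20u(u^2+2p)z+u^4+22u^2p+16p^2.
\]
For $x=1$ and real $y\to-1$, its discriminant in $z$ is $u^2(-320+o(1))$. It therefore has nonreal roots.
\end{proof}

Neither proposition rules out the weaker conclusion of Theorems~\ref{thm:hurwitz} and~\ref{thm:affine}. We do not know whether $\mathsf D_n$ remains Hurwitz stable when ranks are replaced by letters, or whether some choice of tops gives a Hurwitz stable refinement of $\widetilde D_n(t)$.

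\appendix
\section{The Polynomials in Small Rank}

Recall that $u_k=x_k+y_k$ and $p_k=x_ky_k$.
\begin{align*}
\tfrac12F_2(\bx,\by,z;0)&=u_2,\\
\tfrac12F_3(\bx,\by,z;0)&=u_2u_3+2p_3+z(2u_2+u_3),\\
\tfrac12F_4(\bx,\by,z;0)&=u_2u_3u_4+2p_3u_4+2u_2p_4+4u_3p_4\\
&\quad+z(2u_2u_3+4u_2u_4+4u_3u_4+4p_3+4p_4)+z^2(6u_2+4u_3+2u_4),\\[4pt]
\mathsf D_2(\bx,\by;r)&=u_1u_2,\\
\mathsf D_3(\bx,\by;r)&=u_1(u_2u_3+2p_3)+2r(2u_2+u_3),\\[4pt]
\widetilde{\mathsf B}_2(\bx,\by;r)&=4ru_2,\\
\widetilde{\mathsf B}_3(\bx,\by;r)&=2r(2u_1u_2+u_1u_3+2u_2u_3+4p_3).
\end{align*}

\end{document}
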